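\documentclass[10pt]{article}
\usepackage[a4paper,textwidth=5.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\defhead}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\DA}{\operatorname{DA}}

\title{Efficient Improvements over Deferred Acceptance\\ with Sublinear Report Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Report width is the number of objects that an agent may need to list in order to obtain an object within her reach. P\'apai (2026) proves that it grows linearly with the number $m$ of objects for EADA, DA-TTC, and a large class of other Pareto-efficient improvements over Deferred Acceptance. We show that linear growth can be avoided. There is a Pareto-efficient improvement over Deferred Acceptance whose width is $O(\sqrt m)$ for arbitrary capacities, and $O(\log m)$ whenever the number of agents or of copies is polynomial in $m$. On unit-capacity markets, where the linear lower bound was proved, the reduction is exponential.

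The logarithmic bound rests on a fact about priorities. At every profile, it suffices to enforce $O(\log m)$ priorities of each agent for a single matching to weakly dominate all individually rational matchings that respect them. This is optimal up to a factor of $O(\log\log m)$. Indeed, any mechanism that weakly dominates Deferred Acceptance needs reports of length $\Omega(\log m/\log\log m)$ if a shortened report must reproduce the entire matching. Without that requirement we prove a lower bound of three for all efficient improvements. Whether a constant width is possible remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

How long must an agent's list be if a mechanism is to be Pareto efficient and leave nobody worse off than Deferred Acceptance (DA)? Under DA itself, one entry is enough to obtain any object that the agent can obtain at all. P\'apai (2026, Theorem~3 and Corollary~3) shows that every Pareto improvement over DA loses this property. She measures the loss by \emph{report width}, the worst-case length of a shortest report that yields an attainable object.

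For the familiar efficient improvements the loss is large. Her Theorem~4 covers the Positional DA-TC mechanisms, which include Efficiency-Adjusted Deferred Acceptance (EADA; Kesten, 2010) and DA followed by Top Trading Cycles (DA-TTC). Its proof gives each of them width at least $(m+4)/3$ in unit-capacity markets with $m=3\ell+2$ objects. She asks whether all efficient improvements over DA have unbounded width.

Our main result is that efficiency and the DA welfare guarantee are compatible with far shorter reports (Theorem~\ref{thm:main}). For $m\ge128$, we construct an efficient improvement over DA under which every attainable object is obtained by listing at most
\[
\min\bigl\{\,3\log_2m+2\log_mn+11,\ \ 4\sqrt m+12\,\bigr\}
\]
objects. Here $n$ is the smaller of the number of agents and the total capacity. With unit capacities the bound is at most $3\log_2m+13$.

The difficulty is that dominance is required at the reported profile. When an agent deletes objects that would have rejected her, the DA assignments of other agents may improve. Their higher guarantees can then rule out the trade that gave her the target. Moreover, the shortened profile is one at which every other agent must again be able to shorten her report. We therefore look for a few entries per agent that keep DA below one fixed matching, no matter which agents delete their other entries. Theorem~\ref{thm:sparse} shows that $3\log_2m+6$ entries always suffice.

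We also give two lower bounds. Every efficient improvement over DA has width at least three (Proposition~\ref{prop:three}), where the previous general bound was two. If the short report must preserve the whole matching, then the required length is unbounded for every mechanism that weakly dominates DA, even one allowed to select a set of matchings (Theorem~\ref{thm:replication}). For such set-valued mechanisms, our upper and lower bounds differ by a factor of $O(\log\log m)$. Report width only asks that the agent's own assignment be preserved, so these results do not settle whether it can be bounded by a constant.

The analysis builds on several earlier ideas. Identifying agents who cannot be improved and deleting their claims is the basis of the simplified EADA of Tang and Yu (2014). Dur, Gitmez, and Y{\i}lmaz (2019) study matchings that respect a prescribed subset of the priorities. Ehlers and Morrill (2020) and Reny (2022) characterize the EADA outcome by restricting which priority violations count as objections. Our concern is how few priorities of each agent need to be respected. We use the stable improvement cycles of Erdil and Ergin (2008) and the weak Maskin monotonicity of DA established by Kojima and Manea (2010). To select a single matching we borrow the modulo game from implementation theory (see Saijo, 1988). Gonczarowski and Thomas (2024) study a different measure of one agent's influence, the number of bits needed to describe how her report affects the outcome.

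Section~\ref{sec:model} sets out the model, and Section~\ref{sec:guards} identifies the claims that hold a DA assignment in place. Section~\ref{sec:sparse} proves that few priorities suffice. Section~\ref{sec:mechanisms} constructs the mechanism, Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

A market has a finite nonempty set $I$ of agents and a set $C$ of $m$ objects. Object $x$ has capacity $q_x\ge1$ and a strict priority order $\succ_x$ over $I$. Let $n=\min\{|I|,\sum_xq_x\}$. A \emph{matching} $\mu$ gives each agent $i$ an assignment $\mu_i\in C\cup\{\emptyset\}$ and respects capacities.

A \emph{report} $R_i$ is an ordered list of distinct acceptable objects. The outside option $\emptyset$ ranks below every listed object and above every unlisted one. A \emph{sublist} is obtained by deleting entries and keeping the order of the rest. Write $\mu\ge_R\nu$ if every agent weakly prefers $\mu$ to $\nu$ at profile $R$.

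Agent $i$ \emph{claims} $x$ at a matching $\mu$ if she strictly prefers $x$ to $\mu_i$. The pair $(i,x)$ \emph{blocks} $\mu$ if $i$ claims $x$ and $x$ has a free copy or a holder of lower priority than $i$. A matching is \emph{individually rational} if no agent holds an unlisted object, and \emph{stable} if it is also unblocked.

Let $\DA(R)$ be the outcome of agent-proposing Deferred Acceptance. It is stable, and $\DA(R)\ge_R\nu$ for every matching $\nu$ that is stable at $R$ (Gale and Shapley, 1962). No agent can obtain a strictly preferred DA assignment by changing her report (Dubins and Freedman, 1981; Roth, 1982).

Let $D(R)=\{\mu:\mu\ge_R\DA(R)\}$, and let $E(R)$ be the set of Pareto-efficient matchings in $D(R)$. An \emph{efficient improvement over DA} is a mechanism $\psi$ with $\psi(R)\in E(R)$ at every profile of every market.

\begin{observation}[Participation]\label{obs:participation}
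If $\lambda$ is stable at $R$ and $\mu\ge_R\lambda$, then $\mu$ and $\lambda$ match the same agents and give every object the same number of holders.
\end{observation}

\begin{proof}
An object that receives a new holder is claimed at $\lambda$, and so is full at $\lambda$. Hence no object has more holders under $\mu$. Every agent matched by $\lambda$ is matched by $\mu$, and both conclusions follow by counting.
\end{proof}

\defhead{Report width}
Following P\'apai (2026), an object $c$ is \emph{attainable} for $j$ at $R_{-j}$ if $\psi_j(R_j,R_{-j})=c$ for some $R_j$. The \emph{width} of $\psi$ in a market is the least $k\ge1$ such that, for all $j$ and $R_{-j}$, every attainable object is obtained by a report of length at most $k$. Its maximum over markets with $m$ objects is $k_m(\psi)$.

\defhead{Equivalent profiles}
Two profiles are \emph{equivalent} if they have the same DA matching and each agent's two lists agree down to her DA assignment. DA never reads entries below that assignment, so changing those entries gives an equivalent profile.

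\section{Guards and anchored agents}\label{sec:guards}

Fix $R$ and let $\lambda=\DA(R)$.

\defhead{Guards and closed sets}
The \emph{guard} of an object is its highest-priority claimant at $\lambda$, if it has a claimant. If the guard is matched, the object she holds is the \emph{parent} of the guarded object. A set $F\subseteq C$ is \emph{closed} at $R$ if it contains all parents of its members. Agent $i$ is \emph{anchored} by $F$ if $\lambda_i\in F\cup\{\emptyset\}$. In particular, every guard of an object in a closed set is anchored by that set.

\medskip
The first lemma is the stable improvement cycle argument of Erdil and Ergin (2008).

\begin{lemma}[No cycles]\label{lem:acyclic}
The parent relation has no cycle.
\end{lemma}

\begin{proof}
Given a cycle, assign each of its objects to its guard. These guards hold distinct objects of the cycle, so the result is a matching with the same number of holders at each object. It Pareto-improves $\lambda$. An agent who now claims $x$ also claimed it at $\lambda$. She therefore has lower priority than its old holders and than any new holder. Thus the new matching is stable, contradicting the optimality of DA.
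\end{proof}

\defhead{Reductions}
A profile $Q$ is a \emph{reduction} of $R$ if $\lambda$ is individually rational at $Q$ and each agent claims at $(Q,\lambda)$ only objects that she claims at $(R,\lambda)$. If $F$ is closed at $R$, an \emph{$F$-reduction} is a reduction in which the guard of each $x\in F$ still claims $x$ at $\lambda$.

\begin{lemma}[Anchoring]\label{lem:anchor}
Let $Q$ be a reduction of $R$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\DA(Q)\ge_Q\lambda$, and hence $\DA(Q)\ge_R\lambda$.
\item If $Q$ is an $F$-reduction, each object of $F$ has the same DA holders, guard, and parent at $Q$ as at $R$. Thus $F$ is closed at $Q$ and anchors the same agents, at the same assignments.
\end{enumerate}
\end{lemma}

\begin{proof}
The matching $\lambda$ is stable at $Q$, which gives (a), as in Kojima and Manea (2010).

For (b), let $\nu=\DA(Q)$. Any claimant of $x$ at $(Q,\nu)$, and any new holder of $x$ under $\nu$, claims $x$ at $(R,\lambda)$. By Lemma~\ref{lem:acyclic}, we may treat the objects of $F$ in an order that puts parents first.

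If $x\in F$ has no guard at $R$, it has no claimant and no new holder under $\nu$. Otherwise, its guard $u$ satisfies $\nu_u=\lambda_u$. This follows from Observation~\ref{obs:participation} if she is unmatched, and from the induction hypothesis if she holds the parent of $x$. She thus remains the highest-priority claimant of $x$. A new holder would have lower priority than $u$, which stability excludes. In either case $x$ has no new holder, so by Observation~\ref{obs:participation} its holders are unchanged.
\end{proof}

An agent can therefore be held in place by the guards along one path of parents. Holding everybody in place in this way may require one agent to guard many objects. The next section limits that burden.

\section{Few priorities suffice}\label{sec:sparse}

Let $H=\lfloor\log_4m\rfloor+1$, so that $6H\le3\log_2m+6$. Given sets $S=(S_i)_{i\in I}$ of objects, a matching \emph{respects} $S$ if no pair $(i,x)$ with $x\in S_i$ blocks it.

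\begin{theorem}[Sparse priorities]\label{thm:sparse}
For every profile $R$ there are a matching $\beta\in D(R)$ and sets $S_i$ of at most $6H$ objects each, such that $\beta\ge_R\nu$ for every individually rational matching $\nu$ that respects $S$.
\end{theorem}

The construction uses several copies of the profile, called levels, and anchors every agent at level $0$. An agent who is asked to guard too many objects at one level may delete claims there, but only after she has been anchored at the next level. The number of agents who need this treatment falls by a factor of four from each level to the next.

\begin{proof}
\emph{Levels.}
For each $\ell\ge0$ we maintain a profile $R^\ell$ and a set $F^\ell$, starting from $R^\ell=R$ and $F^\ell=\emptyset$. Write $\lambda^\ell=\DA(R^\ell)$. Let $G_i^\ell$ be the set of objects in $F^\ell$ that $i$ guards at $R^\ell$, and put
\[
K_i^\ell=\bigl(\{\lambda_i^0,\ldots,\lambda_i^\ell\}\cap C\bigr)\cup G_i^0\cup\cdots\cup G_i^{\ell-1}.
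\]
All of these refer to the current state. An agent is \emph{anchored at level $\ell$} if $F^\ell$ anchors her at $R^\ell$. Two conditions hold throughout:
\begin{enumerate}[label=(L\arabic*),nosep]
\item $F^\ell$ is closed at $R^\ell$.
\item $R_i^\ell$ is a sublist of $R_i^{\ell+1}$. If the two differ, then $i$ is anchored at level $\ell+1$, and $\lambda_i^{\ell+1}$ is either $\emptyset$ or listed in $R_i^\ell$.
\end{enumerate}

To \emph{trim $u$ at level $\ell$} is to delete all objects outside $K_u^{\ell+1}$ from the lists $R_u^0,\ldots,R_u^\ell$. We do so only when $u$ is anchored at level $\ell+1$. For each $t\le\ell$, trimming replaces $R^t$ by an $F^t$-reduction. By Lemma~\ref{lem:anchor}, it preserves (L1), all the sets $G_i^t$, and the anchored agents at every level together with their assignments. It also preserves (L2), because the same objects are deleted at levels $0,\ldots,\ell$ and none of $\lambda_u^1,\ldots,\lambda_u^{\ell+1}$ is deleted.

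\medskip
\noindent\emph{The procedure.}
Call $u$ \emph{overloaded} at level $\ell$ if $|G_u^\ell|\ge5$ and she has not been trimmed at any level $\ell$ or higher. The procedure $\textsc{Anchor}(i,\ell)$ repeats the following step as long as $i$ is not anchored at level $\ell$.

\begin{quote}
Starting from $\lambda_i^\ell$, follow parents at $R^\ell$ up to the last object $y$ outside $F^\ell$. Let $Y$ be the set of objects visited, including $\lambda_i^\ell$ and $y$.

If $y$ has a guard $u$ who is overloaded at level $\ell$, call $\textsc{Anchor}(u,\ell+1)$. Then trim $u$ at level $\ell$, unless she was trimmed at a higher level during that call.

Otherwise, add $Y$ to $F^\ell$.
\end{quote}

Adding $Y$ preserves (L1) and (L2), anchors $i$, and ends the call. The construction calls $\textsc{Anchor}(i,0)$ whenever some agent $i$ is not yet anchored at level $0$.

\medskip
\noindent\emph{Termination.}
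Let $N_\ell$ be the number of calls started so far at level $\ell$. A call at level $0$ starts only if $F^0\ne C$, and it enlarges $F^0$ before the next one starts. Hence $N_0\le m$.

When $Y$ is added to $F^\ell$, the guards of $Y\setminus\{y\}$ hold distinct objects of $Y$. They were not anchored at level $\ell$, so each previously guarded nothing in $F^\ell$ and now guards one object. Only the guard of $y$ can already have guarded an object of $F^\ell$. Consequently,
\[
\sum_{i\in I}\max\{|G_i^\ell|-1,0\}\le N_\ell.
\]
Every call at level $\ell+1$ is for an agent who contributes at least four to this sum. No agent is called twice at that level, since she is never again overloaded at level $\ell$. Therefore $N_{\ell+1}\le N_\ell/4$, and $N_\ell\le m/4^\ell$.

Each step starts a call or ends one, so the construction terminates. There is no call at level $H$ or higher, and hence no trimming at level $H-1$ or higher. In particular, $R^{H-1}=R$.

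\medskip
\noindent\emph{The size of the sets.}
Let $p$ be the highest level at which $i$ has been trimmed so far, with $p=-1$ if there is none. We show, by induction over the course of the construction, that
\begin{equation}\label{eq:size}
|K_i^\ell|\le6\ell+1\qquad\text{for all }\ell>p.
\end{equation}
Consider first $\ell=p+1$. If $p=-1$, the bound is immediate. If $p\ge0$, then (L2) implies that every member of $K_i^{p+1}$ is listed in $R_i^p$. That list has at most $6(p+1)+1$ entries, by \eqref{eq:size} applied just before she was trimmed at level $p$. At each level $t>p$ we have $|G_i^t|\le5$, since an overloaded agent is never given another object to guard. Each further increase of $\ell$ thus adds at most five guarded objects and one assignment. This proves \eqref{eq:size}.

At the end of the construction, set $\beta=\lambda^0$ and $S_i=K_i^{H-1}\cup G_i^{H-1}$. Then $|S_i|\le6(H-1)+1+5=6H$.

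\medskip
\noindent\emph{Dominance.}
Let $\nu$ be individually rational and respect $S$. For $0\le\ell<H$, let $Q_i^\ell$ be the sublist of $R_i^\ell$ consisting of its objects in $S_i\cup\{\nu_i\}$. The matching $\nu$ is stable at $Q^{H-1}$.

Each $Q^\ell$ is an $F^\ell$-reduction of $R^\ell$. By Lemma~\ref{lem:anchor}(b), $\DA(Q^\ell)$ agrees with $\lambda^\ell$ on all agents anchored at level $\ell$. In particular, $\DA(Q^0)=\beta$.

If $Q_i^\ell\ne Q_i^{\ell+1}$, then $i$ is anchored at level $\ell+1$ by (L2). Her DA assignment at $Q^{\ell+1}$ is therefore $\lambda_i^{\ell+1}$, which is not deleted in $Q_i^\ell$. Thus $Q^\ell$ is a reduction of $Q^{\ell+1}$. Since all these lists are sublists of those in $R$, Lemma~\ref{lem:anchor}(a) gives
\[
\beta=\DA(Q^0)\ge_R\DA(Q^1)\ge_R\cdots\ge_R\DA(Q^{H-1})\ge_R\nu.
\]
Taking $\nu=\DA(R)$ shows that $\beta\in D(R)$.
\end{proof}

The theorem lets agents shorten their reports one after another, in any order, while the same matching remains available. The next definition expresses this. It is a set-valued version, with reports of length $k$, of the outcome replication in P\'apai (2026, Observation~2).

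\defhead{Replicability}
Let $\Phi$ assign a nonempty set $\Phi(R)\subseteq D(R)$ to every profile of a market. The correspondence $\Phi$ is \emph{$k$-replicable} if, for every $R$, every $\mu\in\Phi(R)$, and every agent $j$, there is a report $R_j'$ of length at most $k$ such that $\mu\in\Phi(R_j',R_{-j})$.

\begin{corollary}[Logarithmic replication]\label{cor:replicable}
Every market has a $(6H+2)$-replicable correspondence $\Phi$ with $\Phi(R)\subseteq E(R)$ that takes the same value at equivalent profiles.
\end{corollary}

\begin{proof}
Put $\mu\in E(R)$ in $\Phi(R)$ if there are sets $S_i$ of at most $6H$ objects such that $\mu\ge_R\nu$ for every $\nu\in D(R)$ that respects $S$. This definition involves no entry below a DA assignment. By Theorem~\ref{thm:sparse}, every efficient $\mu\ge_R\beta$ qualifies, so $\Phi(R)$ is nonempty.

Given $\mu\in\Phi(R)$, its sets $S$, and an agent $j$, let $R_j'$ be the sublist of $R_j$ consisting of its objects in $S_j\cup\{\mu_j,\DA_j(R)\}$. Then $R'=(R_j',R_{-j})$ is a reduction of $R$, so $D(R')\subseteq D(R)$. A matching $\nu\in D(R')$ that respects $S$ at $R'$ also respects it at $R$. Hence $\mu\ge_R\nu$, and therefore $\mu\ge_{R'}\nu$. The choice $\nu=\DA(R')$ gives $\mu\in D(R')$. A Pareto improvement over $\mu$ at $R'$ would also be one at $R$. Thus $\mu\in\Phi(R')$.
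\end{proof}

\section{Mechanisms with small report width}\label{sec:mechanisms}

\begin{theorem}[Sublinear report width]\label{thm:main}
There is an efficient improvement $\psi$ over DA whose width in every market with $m\ge128$ objects is at most
\[
\min\bigl\{\,3\log_2m+2\log_mn+11,\ \ 4\sqrt m+12\,\bigr\}.
\]
In particular, for these $m$ we have $k_m(\psi)\le4\sqrt m+12$, and the width is at most $3\log_2m+13$ in unit-capacity markets.
\end{theorem}

\subsection{From sets of matchings to a mechanism}

A mechanism must choose one matching, although different agents may need different choices at the same profile. We use a modulo game played with entries below the DA assignments.

\begin{lemma}[Selection]\label{lem:selection}
Fix a market and positive integers $r,s,M$ with $r+s\le m/2$ and $M\le(m/2)^s$. Suppose that each profile has a nonempty set $\Psi(R)\subseteq E(R)$ of at most $M$ matchings, and that
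\begin{enumerate}[label=(\roman*),nosep]
\item equivalent profiles have the same set;
\item whenever a member of $\Psi(R)$ gives an object $c$ to $j$, there is a report $R_j'$ of length at most $r$ such that a member of $\Psi(R_j',R_{-j})$ gives $c$ to $j$.
\end{enumerate}
Then some selection $\psi(R)\in\Psi(R)$ has width at most $r+s$ in this market.
\end{lemma}

\begin{proof}
A report of length $r$ has at least $(m/2)^s\ge M$ extensions to length $r+s$, and different such reports have different extensions. We can therefore give every report a label $\gamma(R_i)\in\mathbb Z/M\mathbb Z$ so that each of these families of extensions contains all labels. Fix a surjection $f_R:\mathbb Z/M\mathbb Z\to\Psi(R)$, the same for equivalent profiles, and define
\[
\psi(R)=f_R\Bigl(\sum_{i\in I}\gamma(R_i)\Bigr).
\]

Suppose $\psi_j(R)=c\in C$. By (ii), choose $R_j'$ and $\mu'\in\Psi(R_j',R_{-j})$ with $\mu'_j=c$. By Observation~\ref{obs:participation}, DA matches $j$ at this profile, so appending objects to $R_j'$ gives an equivalent profile. Extend $R_j'$ to length $r$, and then append $s$ objects so that the sum of the labels selects $\mu'$.
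\end{proof}

For the logarithmic bound, one member of $\Phi(R)$ for each agent-object pair will suffice. That count depends on $n$. To remove the dependence, we need a family in which one matching serves many agents with similar reports.

\subsection{Arbitrary capacities}

Let $b=\lceil\sqrt m\rceil$.

\defhead{Runs}
A \emph{run} at $R$ consists of profiles $R^0=R,R^1,\ldots,R^T$ and sets $F^0\subseteq\cdots\subseteq F^T=C$ with the following properties.
\begin{enumerate}[label=(R\arabic*),nosep]
\item $F^t$ is closed at $R^t$, and no agent guards more than $b$ objects of $F^t$ at $R^t$. An agent who guards exactly $b$ is \emph{saturated} at $t$.
\item For $t<T$, some agent is saturated for the first time at $t$. The profile $R^{t+1}$ is obtained by letting every saturated agent delete the objects that she claims at $\DA(R^t)$, except the $b$ objects of $F^t$ that she guards.
\end{enumerate}

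\medskip
Write $\lambda^t=\DA(R^t)$. Since $R^{t+1}$ is an $F^t$-reduction of $R^t$, assignments weakly improve with $t$, anchored agents never move again, and the guards of $F^t$ never change. Saturated agents thus stay saturated. There are at most $m/b$ of them, so $T\le m/b\le b$.

\begin{lemma}[Completion]\label{lem:completion}
Suppose $R^0,\ldots,R^t$ and $F^0\subseteq\cdots\subseteq F^{t-1}$ satisfy (R1) and (R2) at all indices below $t$. Then they extend to a run. In particular, every profile has a run.
\end{lemma}

\begin{proof}
Put $F^{-1}=\emptyset$. By Lemma~\ref{lem:anchor}, $F^{t-1}$ satisfies (R1) at $R^t$. Choose a maximal $F^t\supseteq F^{t-1}$ that satisfies it. If $F^t=C$, we are done.

Otherwise, Lemma~\ref{lem:acyclic} provides $y\notin F^t$ such that $F^t\cup\{y\}$ is closed. By maximality, $y$ has a saturated guard. She was not saturated earlier, because she would then claim only objects of $F^{t-1}$. We can therefore define $R^{t+1}$ by (R2) and continue. There are at most $b$ such steps.
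\end{proof}

\defhead{Outcome of a run}
The \emph{benchmark} of a run is $\beta=\lambda^T$. Order the matched agents by the position of $\beta_i$ in $R_i$, earliest position first. Break ties by a fixed order of the objects $\beta_i$, and then by priority at $\beta_i$, highest first. The \emph{outcome} is the lexicographically best matching for the agents in this order, among all $\mu\ge_R\beta$. Unmatched agents stay unmatched in all these matchings by Observation~\ref{obs:participation}, so the outcome belongs to $E(R)$.

\begin{lemma}[A small family of outcomes]\label{lem:family}
There are nonempty sets $\Psi(R)\subseteq E(R)$, each of at most $(m+1)^{b+3}$ matchings, that satisfy conditions (i) and (ii) of Lemma~\ref{lem:selection} with $r=2b+2$.
\end{lemma}

\begin{proof}
\emph{Choice of the family.}
Consider a nonempty list $L$ of length at most $b+2$, with first entry $c$ and last entry $w$. Let $J_L$ be the set of agents $j$ whose report begins with $L$ and for whom some run at $R$ has benchmark assignment $w$ and outcome $c$. We show that at most $m+1$ outcomes suffice to give $c$ to each member of $J_L$ at least once.

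If $J_L$ is nonempty, let $j^*$ be its member with the lowest priority at $w$. Take a run that places her in $J_L$, with benchmark $\beta$ and outcome $\mu$. Let $j\in J_L\setminus\{j^*\}$ never be saturated in this run, so that $R_j^T=R_j$. Since $\beta$ is stable at $R^T$ and $j\succ_wj^*$, the object $\beta_j$ is in $L$. Hence $j$ precedes $j^*$ in the order, and $\mu_j$ is also in $L$.

If $\mu_j\ne c$, exchange the assignments of $j$ and $j^*$. The result still weakly dominates $\beta$, because $j^*$ weakly prefers every entry of $L$ to $w$. It is lexicographically better than $\mu$, a contradiction. Thus $\mu$ gives $c$ to all members of $J_L$, except possibly the at most $m$ saturated agents. For each of them, take one further outcome that gives her $c$.

Let $\Psi(R)$ collect these outcomes over all $L$, with one arbitrary outcome if the collection would be empty. There are at most $(m+1)^{b+2}$ lists $L$, which gives the size bound. Runs, their outcomes, and the sets $J_L$ involve no entries below the DA assignments at $R$. We can thus make the same choices at equivalent profiles, and (i) holds.

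For (ii), take a run at $R$ with benchmark $\beta$ and outcome $\mu$, and let $\mu_j=c\in C$. It is enough to find a report $R_j'$ of length at most $2b+2$ such that, at $R'=(R_j',R_{-j})$, agent $j$ belongs to some $J_L$ with $L$ beginning with $c$.

\medskip
\noindent\emph{The case $c\ne\beta_j$.}
Let $R_j'$ list $c$, the objects $\lambda_j^0,\ldots,\lambda_j^T$, and the objects that $j$ guards at $R^T$. Put $c$ first and keep the original order of the others. The length is at most $1+(b+1)+b$.

In each $R^t$, replace $j$'s list by the sublist of $R_j'$ consisting of the objects listed in $R_j^t$. She strictly prefers $c$ to every $\lambda_j^t$, so moving $c$ to the top changes no comparison with $\lambda_j^t$. The replacement is therefore an $F^t$-reduction of $R^t$. By Lemma~\ref{lem:anchor}, the same agents are saturated at each step and have the same assignments. They make the same deletions, as far as the objects are still listed. We obtain a run at $R'$, and its benchmark is $\beta$ because $F^T=C$.

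Only $c$ and guarded objects precede $\beta_j$ in $R_j'$. Its position is thus at most $b+2$, and is no later than in $R_j$. The agents who now precede $j$ form an initial segment of those who preceded her before. The set of matchings that weakly dominate $\beta$ has weakly shrunk and still contains $\mu$. Hence these agents again receive their assignments under $\mu$, and $j$ then receives her first choice $c$.

\medskip
\noindent\emph{The case $c=\beta_j$.}
Let $t$ be the first index with $\lambda_j^t=c$. Let $R_j'$ be the sublist of $R_j$ consisting of $\lambda_j^0,\ldots,\lambda_j^t$. It begins with $c$ and has at most $b+1$ entries.

Agent $j$ is not anchored at any index $a<t$, since her assignment changes later. She therefore guards nothing in $F^a$, and her list is $R_j$ in all of $R^0,\ldots,R^t$. Replacing it by $R_j'$ gives an $F^a$-reduction of $R^a$ for each $a<t$, and a reduction of $R^t$. By Lemma~\ref{lem:anchor}, the new profiles satisfy the hypothesis of Lemma~\ref{lem:completion}, and DA gives $j$ her first choice $c$ at index $t$. In any completion, both the benchmark and the outcome give her $c$. Thus $j\in J_{(c)}$ at $R'$.
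\end{proof}

\subsection{The width bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define $\psi$ market by market. If $m<128$, take any selection from $E(R)$. Suppose $m\ge128$, so that $4\sqrt m+12\le m/2$.

Apply Lemma~\ref{lem:selection} to the sets of Lemma~\ref{lem:family}, with $r=2b+2$, $s=2b+6$, and $M=(m+1)^{b+3}$. We have $M\le(m/2)^s$ because $m+1\le(m/2)^2$. The resulting width is at most $4b+8\le4\sqrt m+12$.

If the logarithmic expression in the theorem is smaller, use the correspondence $\Phi$ of Corollary~\ref{cor:replicable} instead. For each agent-object pair that is matched by some member of $\Phi(R)$, put one such member in $\Psi(R)$. If there is no such pair, take any member. Make the same choices at equivalent profiles. Only the at most $n$ agents matched by DA occur in these pairs, so $|\Psi(R)|\le nm$. Replicability gives condition (ii) with $r=6H+2\le3\log_2m+8$. Take $M=nm$ and
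\[
s=\left\lceil\frac{\log(nm)}{\log(m/2)}\right\rceil\le2\log_mn+3,
\]
where the inequality uses $\log(m/2)\ge\frac67\log m$. Then $r+s\le3\log_2m+2\log_mn+11\le m/2$, and Lemma~\ref{lem:selection} applies.
\end{proof}

Theorem~\ref{thm:main} is an existence result. The mechanism uses low-ranked entries as messages, and we make no claim that it is easy to compute or suitable for practice.

\section{How short can reports be?}\label{sec:lower}

\subsection{Preserving one assignment}

P\'apai (2026) constructs an inefficient Pareto improvement over DA with width two. Efficiency rules this out.

\begin{proposition}[Width at least three]\label{prop:three}
Every efficient improvement $\psi$ over DA has $k_m(\psi)\ge3$ for all $m\ge6$.
\end{proposition}

\begin{proof}
Take unit-capacity objects $c,e,g,u,w,z$, and $m-6$ further objects that nobody lists. The seven agents report
\begin{gather*}
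R_i=(c,w,z),\qquad R_j=(e,g,z,w),\qquad R_p=(w,u,g),\qquad R_{p'}=(g,u),\\
R_h=(w,c),\qquad R_{h'}=(g,e),\qquad R_o=(z).
\end{gather*}
The priority orders begin as follows:
\begin{gather*}
\succ_z=(i,o,j,\ldots),\qquad \succ_w=(j,i,p,h,\ldots),\qquad \succ_g=(p,j,p',h',\ldots),\\
\succ_u=(p',p,\ldots),\qquad \succ_c=(h,i,\ldots),\qquad \succ_e=(h',j,\ldots).
\end{gather*}
DA leaves $o$ unmatched and gives each other agent the last object on her list.

Let $\mu=\psi(R)$. If $\mu_p=w$, then $p'$ must take $u$, $h$ takes $c$, and $i$ takes $z$. Agents $j$ and $h'$ share $e$ and $g$, and efficiency gives $\mu_j=e$. If $\mu_p\ne w$, then $p$ and $p'$ share $u$ and $g$, and $h'$ takes $e$. Efficiency then gives $c$, $w$, and $z$ to $i$, $h$, and $j$, respectively. Hence $c$ is attainable for $i$ or $e$ is attainable for $j$.

Suppose $i$ submits a report that omits $w$. In DA, only $j$ can then cause $w$ to reject $p$. But $j$ applies to $w$ only after being rejected by $g$, which requires $p$ to have left $w$. So $p$ receives $w$ under DA and under $\psi$, and $h$ must receive $c$. A report by which $i$ obtains $c$ therefore lists both $c$ and $w$. By Observation~\ref{obs:participation}, DA must match her at that report, and by strategyproofness it gives her neither $c$ nor $w$. The report thus has a third entry.

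Similarly, suppose $j$ omits $g$. Only $p$ can then cause $g$ to reject $p'$, and $p$ applies to $g$ only after $p'$ has applied to $u$. So $p'$ receives $g$, and $h'$ must receive $e$. A report by which $j$ obtains $e$ therefore lists $e$, $g$, and a third object that DA assigns to her.
\end{proof}

\subsection{Preserving the matching}

\begin{theorem}[Unbounded replication]\label{thm:replication}
Let $k\ge1$ and $m\ge(k+4)(2k+1)^{k+1}$. There is a unit-capacity market with $m$ objects that has no $k$-replicable correspondence.
\end{theorem}

The theorem does not assume efficiency. For a single-valued mechanism that weakly dominates DA, it says that at some profile some agent cannot reproduce the selected matching with any report of length at most $k$.

\begin{proof}
\emph{The market.}
Take a complete rooted tree of depth $d=k+1$ in which each internal node has $2k+1$ children. Each node $v$ has an agent $a_v$ and an object $z_v$. Each leaf $e$ also has agents $j_e,p_{e,1},\ldots,p_{e,d}$ and objects $g_{e,0},\ldots,g_{e,d}$. This uses at most $(k+4)(2k+1)^{k+1}$ objects, and nobody lists the others. Let $e[t]$ be the node at depth $t$ on the path from the root to $e$. We say that $e$ lies \emph{under} every node of that path.

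At the profile $R$, the reports are
\[
R_{j_e}=(g_{e,d},\ldots,g_{e,1},g_{e,0}),\qquad
R_{p_{e,t}}=(g_{e,t-1},z_{e[t]},g_{e,t}).
\]
If $v$ has depth $t$, agent $a_v$ lists the objects $g_{e,t}$ for all $e$ under $v$, in any order, followed by $z_v$. The priorities are
\[
\succ_{g_{e,t}}=(p_{e,t},\,j_e,\,a_{e[t]},\,p_{e,t+1},\ldots),
\]
with nonexistent agents omitted. Object $z_v$ ranks $a_v$ first, then the agents $p_{e,t}$ with $e[t]=v$, then everybody else.

Each agent has top priority at her last listed object, so DA matches all agents. There are as many agents as listed objects. Hence every matching in $D(R)$ assigns each listed object to an agent who lists it.

\medskip
\noindent\emph{Two sequences of shortened reports.}
Suppose $\Phi$ is $k$-replicable, and fix $\mu\in\Phi(R)$. To \emph{shorten} a report will mean to replace it by one of length at most $k$ while keeping $\mu$ in the value of $\Phi$. The new report need not be a sublist of the old one.

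Let $A^0=R$. Obtain $B^0$ from $R$ by shortening the reports of all agents $j_e$, one at a time. Let $v_0$ be the root. Given $A^t$, $B^t$, and $v_t$ with $t<d$, shorten the report of $a_{v_t}$ in both profiles to obtain $A^{t+1}$ and $B^{t+1}$. Her two new reports contain at most $2k$ objects in total. We can therefore choose a child $v_{t+1}$ such that neither report lists any $g_{e,s}$ with $e$ under $v_{t+1}$.

Fix $1\le t\le d$, and write $a=a_{v_t}$ and $z=z_{v_t}$. At both $A^t$ and $B^t$, agent $a$ still has her original report. For $s<t$, agent $a_{v_s}$ lists no $g_{e,s}$ with $e$ under $v_t$.

\medskip
\noindent\emph{The first sequence gives $\mu_a=z$.}
Take $e$ under $v_t$ and run DA at $A^t$. Consider the first round, if any, in which $j_e$ is rejected by $g_{e,t}$ or some $p_{e,s}$ with $s\le t$ is rejected by $g_{e,s-1}$. Up to and including this round, no such $p_{e,s}$ has applied to $g_{e,s}$, and $j_e$ has not applied to any $g_{e,s}$ with $s<t$. So the rejecting object has had no applicant of higher priority, which is impossible.

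Thus $p_{e,t}$ receives her first choice under $\DA(A^t)$, and hence under $\mu$. This holds for every $e$ under $v_t$. Since $\mu$ assigns $z$ to someone who lists it at $R$, it follows that $\mu_a=z$.

\medskip
\noindent\emph{The second sequence forces $j_e$ to list $g_{e,t}$.}
Let $\nu=\DA(B^t)$. Since $\mu\in D(B^t)$ and $a$ has top priority at $z$, we have $\nu_a=z$. Agent $a$ therefore claims $g_{e,t}$ for every $e$ under $v_t$, so this object is held by $p_{e,t}$ or by $j_e$.

Suppose it is held by $p_{e,t}$ for some such $e$. She then claims $z$, so the guard of $z$ is one of the agents $p_{e,t}$. Fix the corresponding leaf $e$; this guard holds $g_{e,t}$. Let $s\ge1$ be the least index such that $p_{e,\ell}$ holds $g_{e,\ell}$ for all $s\le\ell\le t$. Agent $p_{e,s}$ claims $g_{e,s-1}$, so its holder has higher priority than she does. The holder is not $p_{e,s-1}$, by the choice of $s$, and is not $a_{v_{s-1}}$, who does not list it. Hence $j_e$ holds $g_{e,s-1}$.

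The guard of $g_{e,t}$ is $j_e$ or $a$. For $s-1\le\ell<t$, the guard of $g_{e,\ell}$ is $j_e$ or $p_{e,\ell+1}$. Thus every member of $\{z,g_{e,s-1},\ldots,g_{e,t}\}$ has a parent in this set, contradicting Lemma~\ref{lem:acyclic}. We conclude that $j_e$ holds $g_{e,t}$ under $\nu$ for every $e$ under $v_t$.

The leaf $e=v_d$ lies under every $v_t$, and $j_e$ has the same shortened report at all the profiles $B^t$. That report must list $g_{e,1},\ldots,g_{e,d}$. These are $k+1$ objects, a contradiction.
\end{proof}

Let $\kappa(m)$ be the least $k$ such that every market with $m$ objects has a $k$-replicable correspondence. Theorem~\ref{thm:replication} and Corollary~\ref{cor:replicable} give
\[
(1-o(1))\,\frac{\ln m}{\ln\ln m}\ \le\ \kappa(m)\ \le\ 3\log_2m+8.
\]
The proof of Corollary~\ref{cor:replicable} works with any bound on the sets $S_i$. Hence the bound in Theorem~\ref{thm:sparse} is also optimal up to a factor of $O(\log\log m)$.

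\section{Conclusion}\label{sec:conclusion}

The linear report width of EADA, DA-TTC, and the other Positional DA-TC mechanisms comes from the way they choose among efficient improvements. The same welfare guarantees can be met with width $O(\sqrt m)$ in all markets, and with width $O(\log m)$ when the number of agents or of copies is polynomial in $m$.

Whether some efficient improvement over DA has bounded width remains unresolved. Our results show that its width would be at least three, and that its short reports would sometimes have to change the assignments of other agents. Two narrower questions are whether the logarithmic bound holds uniformly over all capacities, and whether the factor $\log\log m$ between the bounds on $\kappa(m)$ can be removed.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Dubins, L. E., and D. A. Freedman (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88, 485--494.
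\item Dur, U., A. A. Gitmez, and \"O. Y{\i}lmaz (2019). School choice under partial fairness. \emph{Theoretical Economics} 14, 1309--1346.
\item Ehlers, L., and T. Morrill (2020). (Il)legal assignments in school choice. \emph{Review of Economic Studies} 87, 1837--1875.
\item Erdil, A., and H. Ergin (2008). What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review} 98, 669--689.
\item Gale, D., and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.
\item Gonczarowski, Y. A., and C. Thomas (2024). Structural complexities of matching mechanisms. arXiv:2212.08709.
\item Kesten, O. (2010). School choice with consent. \emph{Quarterly Journal of Economics} 125, 1297--1348.
\item Kojima, F., and M. Manea (2010). Axioms for deferred acceptance. \emph{Econometrica} 78, 633--653.
\item P\'apai, S. (2026). Singleton-attainability and transparent access in matching. arXiv:2609.27293.
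\item Reny, P. J. (2022). Efficient matching in the school choice problem. \emph{American Economic Review} 112, 2025--2043.
\item Roth, A. E. (1982). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research} 7, 617--628.
\item Saijo, T. (1988). Strategy space reduction in Maskin's theorem: Sufficient conditions for Nash implementation. \emph{Econometrica} 56, 693--700.
\item Tang, Q., and J. Yu (2014). A new perspective on Kesten's school choice with consent idea. \emph{Journal of Economic Theory} 154, 543--561.
\end{list}

\end{document}
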